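\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\B}{\mathscr{B}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}

\title{Loss of static order in the nonreciprocal Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the nonreciprocal Ising model, each site of $\Z^d$ carries two spins. Spins of the same species interact ferromagnetically. At each site, the first spin tries to agree with the second and the second tries to disagree with the first. Avni, Fruchart, Martin, Seara and Vitelli predicted that, contrary to mean-field theory, rare droplets destroy static order in finite dimensions. We prove this when the nonreciprocal coupling exceeds half of the total ferromagnetic coupling, for the nearest-neighbor model in all sufficiently high dimensions and for the sufficiently spread-out model in every dimension. In fact, the dynamics is ergodic at all sufficiently low temperatures. The proof rests on a coupling with independently rotating sites, and on a growth theorem for bootstrap percolation with faults and arbitrarily rare births (Theorem \ref{th:boot}).
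\end{abstract}

\section{Introduction}

This paper concerns the Markov process $\sigma(t)=\{(a_x(t),b_x(t))\}_{x\in\Z^d}$, with $a_x,b_x\in\{-1,1\}$, in which
\begin{equation}\label{NRI}\left[\begin{aligned}
&a_x\text{ flips at rate }\tfrac12(1-a_x\tanh h^a_x),
 &&\text{where } h^a_x=J\sum_{y\in x+\cN}a_y+K_1b_x,\\
&b_x\text{ flips at rate }\tfrac12(1-b_x\tanh h^b_x),
 &&\text{where } h^b_x=J\sum_{y\in x+\cN}b_y-K_2a_x.
\end{aligned}\right.\end{equation}
Here $\cN\subset\Z^d\setminus\{0\}$ is a set with $n$ elements, and $J,K_1,K_2>0$. The temperature is absorbed into the couplings, so that cooling multiplies all three by the same factor. We work under two assumptions.

\begin{assumption}\label{as:K}
$\min(K_1,K_2)\ge\kappa nJ$ for a fixed number $\kappa>\frac12$.
\end{assumption}

\begin{assumption}\label{as:N}
$\cN=\{x\in\Z^d:0<\|x\|\le R\}$ for a positive integer $R$, where $\|\cdot\|$ is the Euclidean norm.
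\end{assumption}

The case $R=1$ is the nearest-neighbor model, and the case of large $R$ is the spread-out model.

\begin{definition}
The model has \emph{static order} if some $a_x$ or $b_x$ has nonzero mean under some stationary distribution. It is \emph{ergodic} if it has exactly one stationary distribution and converges to it from every initial configuration.
\end{definition}

Suppose that $\max(K_1,K_2)<nJ$. Then the four constant configurations are absorbing at zero temperature, and mean-field theory gives static order at low temperature. For the nearest-neighbor model with $\max(K_1,K_2)<2(d-1)J$, a finite perturbation of a constant configuration cannot even leave its bounding box at zero temperature.

Avni, Fruchart, Martin, Seara and Vitelli \cite{Avni1,Avni2} nevertheless predicted, from simulations and a droplet heuristic, that static order is absent in every finite dimension when $K_1=K_2$. They also proposed a droplet-capture mechanism that can restore order when $K_1\ne K_2$. Blom, Thiele and Godec \cite{BTG} have questioned the first prediction for small couplings on the square lattice. For the closely related driven clock models, Maes and Shlosman \cite{MS} expected the ordered phases to survive a small drive. Heuristic droplet arguments for irreversible systems go back at least to Bennett et al \cite{BGHJM}. We know of no earlier proof that static order is lost in \eqref{NRI} at low temperature with $\max(K_1,K_2)<nJ$. The process is neither reversible nor attractive, so the usual tools for stochastic Ising models do not apply.

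Our result confirms the prediction under Assumption \ref{as:K}, provided that the dimension or the range is large.

\begin{theorem}\label{th:main}
For every $\kappa>\frac12$ there exist $J_0(\kappa)$, $d_0(\kappa)$ and $R_0(\kappa,d)$ with the following property. Suppose that $J\ge J_0$, and that either
\[
\text{\rm(i)}\ \ R=1\text{ and }d\ge d_0,\qquad\text{or}\qquad\text{\rm(ii)}\ \ d\ge1\text{ and }R\ge R_0.
\]
Then \eqref{NRI} is ergodic and has no static order. If $\mu$ denotes its stationary distribution, then there exists $\alpha>0$ such that, for every local function $f$,
\[
\sup_{\sigma(0)}\left|\E f(\sigma(t))-\int f\,\mathrm{d}\mu\right|\le C_f\,\e^{-t^\alpha}\qquad\text{for all }t\ge0.
\]
If $K_1=K_2$, then $\mu$ gives probability $\frac14$ to each of the four states of a site.
\end{theorem}

The numbers $\alpha$ and $C_f$ depend on the parameters of the model, but $d_0$ and $R_0$ do not depend on the temperature. Thus the theorem applies to one fixed model at arbitrarily low temperatures. It excludes persistent oscillations as well as static order. It also allows $K_1\neq K_2$, so droplet capture does not restore order in this range. We do not settle the prediction for weaker nonreciprocity, or for the nearest-neighbor model in low dimensions.

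The droplet in our proof is a disordered one. If the neighbors of a site have magnetization well below $\kappa$, then the site ignores them and cycles through its four states on its own. A set of such sites has magnetization close to zero. Because $\kappa>\frac12$, it is enough that half of the neighbors belong to this set, whatever the others do. Self-sustaining disordered regions of this kind were used by Durrett \cite{Durrett} to construct stationary distributions for cyclic particle systems of large range, and our treatment of case (ii) adapts his idea.

In case (i) the disordered region cannot cross a flat face unaided. It spreads like bootstrap percolation, and it is damaged at a rate that does not vanish at zero temperature. Thermal fluctuations create new disordered sites, but far more rarely than the damage destroys them. We show that the region takes over all the same. Chen \cite{Chen1,Chen2} proved results of this type for planar growth models, and our induction on dimension follows Schonmann \cite{Schonmann}. We need a version that allows dependent faults of probability only polynomially small in $d$.

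The growth theorem is proved in \S2, and the coupling is constructed in \S3. In \S4 we connect the two by a block construction and deduce Theorem \ref{th:main}.

We write $\N=\{1,2,\ldots\}$, and $e_1,\ldots,e_d$ for the unit vectors. The symbol $|\cdot|$ denotes the $\ell^1$ norm of a vector, or the cardinality of a set. An \emph{orientation} is an element $u$ of $\{-1,1\}^d$.

\section{Bootstrap percolation with faults and rare births}

\subsection{The growth theorem}

Points of $\Z^{d+1}$ are written $q=(z,k)$, and $k$ is called the time. Fix $r\in\N$ and $p,\delta\in(0,1)$. We consider random sets $\F,\B\subset\Z^d\times\N$ of \emph{faults} and \emph{births}, and random sets $\eta_0,\eta_1,\ldots\subset\Z^d$.

\begin{condition}\label{cond}
\begin{enumerate}
\item[\rm(a)] $\P\{q\in\F\}\le p$ for all $q$. The restrictions of $\F$ to any two sets at distance greater than $r$ are independent.
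\item[\rm(b)] $\B$ is independent of $\F$, and its restrictions to different times are mutually independent. Moreover, $\P\{S\times\{k\}\subset\B\}\ge\delta^{|S|}$ for all finite $S\subset\Z^d$ and $k\in\N$.
\item[\rm(c)] If $k\in\N$ and $(z,k)\notin\F$, then $z\in\eta_k$ in each of the following cases: $(z,k)\in\B$; $z\in\eta_{k-1}$; or there is an orientation $u$ such that $z+u_ie_i\in\eta_{k-1}$ for all $i$.
\end{enumerate}
\end{condition}

A point $(z,k)$ with $k\in\N$ is \emph{defective} if it is a fault or if $z\notin\eta_k$. A \emph{chain} is a finite sequence of points in which consecutive terms are within distance $3r$. Set
\[
\lambda_1=9r+45\qquad\text{and}\qquad\lambda=6\lambda_1+7r.
\]

\begin{theorem}\label{th:boot}
Assume Condition \ref{cond}, and that
\begin{equation}\label{p}
p\le(2d+4)^{-\lambda-2}.
\end{equation}
Then there exist $C,\alpha>0$, depending only on $(d,r,\delta)$, such that the following holds for all $(z,k)\in\Z^d\times\N$. The probability that some chain of defective points starts within distance $r$ of $(z,k)$ and ends at a time at most $2r+1$ is at most $C\e^{-k^\alpha}$.
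\end{theorem}

What matters is that \eqref{p} does not involve $\delta$, and that $\eta_0$ may be empty. The hypotheses of the theorem are in force for the rest of this section. We first bound the damage done by the faults, and then grow a large box in spite of it.

\subsection{The damage done by the faults}

For each orientation $u$, define a set $D^u\subset\Z^d\times\N$ recursively in time. A point $(z,k)$ belongs to $D^u$ if and only if it is a fault, or
\begin{equation}\label{Du}
(z,k-1)\in D^u\quad\text{and}\quad(z+u_ie_i,k-1)\in D^u\text{ for some }i.
\end{equation}
This is a rule of Toom's type \cite{Toom}. Let $D=\bigcup_uD^u$.

A \emph{$\theta$-witness of size $N\ge1$} for a point $q$ is a sequence of faults $q_1,\ldots,q_N$, at mutual distances greater than $r$, such that
\[
|q-q_1|+|q_1-q_2|+\cdots+|q_{N-1}-q_N|\le\theta N.
\]
Let $W(q)$ be the supremum of the sizes of the $\lambda$-witnesses for $q$, with $\sup\varnothing=0$. A possible $\lambda$-witness of size $N$ is encoded by a word of length $(\lambda+1)N$ in $2d+4$ letters: the unit steps of $\Z^{d+1}$, a letter that records the current point, and a blank. Each possible witness consists of faults with probability at most $p^N$. Hence \eqref{p} gives
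\begin{equation}\label{W}
\P\{W(q)\ge s\}\le\sum_{N\ge s}(2d+4)^{-N}\le2^{-s}\qquad\text{for all }s>0.
\end{equation}

The next proof uses the Lipschitz-surface construction of Dirr et al \cite{DDGHS}.

\begin{lemma}\label{lem:witness}
Every point of $D$ has a $\lambda_1$-witness.
\end{lemma}

\begin{proof}
By reflection we may suppose that $q=(z_0,k_0)\in D^u$ with $u=(1,\ldots,1)$. Call $(z,k)$ \emph{marked} if one of $(z,k)$, $(z,k+1)$, $(z,k+2)$ is a fault. Consider walks in $\Z^{d+1}$ that use the \emph{lateral} steps
\[
(z,k)\to(z+e_i,k-1)\qquad\text{and}\qquad(z,k)\to(z-e_i,k+3),
\]
and, from marked points only, the \emph{down} step $(z,k)\to(z,k-1)$. The function $g(z,k)=k+2\sum_iz_i$ increases by one in a lateral step and decreases by one in a down step.

Let $H(z)$ be the infimum of all $k$ such that $(z,k)$ can be reached from $q$. We claim that $H(z_0)<k_0$. Suppose instead that $H(z_0)=k_0$. The lateral steps show that $H$ is finite everywhere and that
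\[
H(z+e_i)\le H(z)-1\le H(z+e_i)+2.
\]
Also, no point $(z,H(z))$ is marked. Among the points $(z,k)\in D^u$ with $H(z)\le k\le H(z)+2$, of which $q$ is one, choose one with least $k$. It is not a fault, so \eqref{Du} holds. The first half of \eqref{Du} and minimality force $k=H(z)$. The second half then contradicts minimality. This proves the claim.

We therefore have a walk from $q$ along which the net change of $g$ is negative. Put $\rho=r+4$, and let $x_1$ be the starting point of the first down step. Given $x_j$, find the last down step that starts within distance $\rho$ of $x_j$, and let $x_{j+1}$ be the starting point of the next down step, if there is one. This yields marked points $x_1,\ldots,x_N$ at mutual distances greater than $\rho$.

For each $j$, cut out the part of the walk from $x_j$ to the end of that last down step. Each such part has displacement at most $\rho+1$ and lowers $g$ by at most $2\rho+1$. Only lateral steps remain, so there are at most $(2\rho+1)N$ of them. Each has length at most $4$. Thus
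\[
|q-x_1|+\sum_{j<N}|x_j-x_{j+1}|\le(9\rho+5)N.
\]
Replace each $x_j$ by a fault within distance $2$. The result is a $(9\rho+9)$-witness, and $9\rho+9=\lambda_1$.
\end{proof}

\begin{lemma}\label{lem:chain}
If a chain of points of $D$ leads from $q$ to $q'$, then $|q-q'|\le\lambda W(q)$.
\end{lemma}

\begin{proof}
For each point $x$ of the chain choose a $\lambda_1$-witness, of size $N_x$, and set $\rho_x=(\lambda_1+r)N_x$. Inspect the points in order of decreasing $\rho_x$. Keep $x$ if $|x-y|>\rho_x+\rho_y$ for every point $y$ that has already been kept. Witnesses of distinct kept points are then more than $r$ apart, and every point of the chain is within $2\rho_y$ of some kept point $y$.

Replace each point of the chain by such a $y$ and erase loops. We obtain distinct kept points $y_1,\ldots,y_l$ with
\[
|q-y_1|\le2\rho_{y_1},\qquad|y_j-y_{j+1}|\le2\rho_{y_j}+2\rho_{y_{j+1}}+3r,\qquad|y_l-q'|\le2\rho_{y_l}.
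\]
These distances add up to at most $(4\lambda_1+7r)N$, where $N=\sum_jN_{y_j}$. In particular, $|q-q'|\le\lambda N$. Traversing the witness of each $y_j$ and returning to $y_j$ adds at most $2\lambda_1N$ to the total length. Hence the concatenation of these witnesses is a $\lambda$-witness of size $N$ for $q$.
\end{proof}

\subsection{Growth of a box}

For $I\subset\{1,\ldots,d\}$, an \emph{$I$-box of side $\ell$} is a set of the form
\[
\Lambda=\{z\in\Z^d:\ 1\le z_i\le\ell\text{ for }i\in I,\ \ z_i=y_i\text{ for }i\notin I\},
\]
where the $y_i$ are fixed integers. A \emph{schedule} for $\Lambda$ is a function $t:\Lambda\to\N$ such that every $(z,t(z))$ is a birth, and such that, whenever $i\in I$ and $z,z+e_i\in\Lambda$,
\begin{equation}\label{sched}
t(z)\le t(z+e_i),\qquad\text{and}\qquad\lambda W(z,k)<z_i-1\quad\text{for }t(z)\le k<t(z+e_i).
\end{equation}
The next lemma shows that sites which are added according to a schedule are lost only inside $D$.

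\begin{lemma}\label{lem:persist}
Let $t$ be a schedule for $\Lambda=\{1,\ldots,L\}^d$, and suppose that $\lambda W<L-1$ on $\Lambda\times[1,k_*]$. Then every defective point $(z,k)$ with $z\in\Lambda$ and $t(z)\le k\le k_*$ belongs to $D$.
\end{lemma}

\begin{proof}
Split $D$ into its connected components for unit steps in $\Z^{d+1}$. Give each component the orientation $u$ in which $u_i=1$ if the component contains a point whose $i$th spatial coordinate is at most $1$, and $u_i=-1$ otherwise. We prove by induction on $k$ that every point as in the lemma belongs to $D$, and in fact to $D^u$ for the orientation $u$ of its component.

This is clear for a fault, since a fault belongs to every $D^u$. If $(z,k)$ is not a fault, then Condition \ref{cond}(c) shows that $k>t(z)$ and $z\notin\eta_{k-1}$. By induction, $(z,k-1)\in D^u$, where $u$ is the orientation of its component. By the same condition, $z'=z+u_ie_i\notin\eta_{k-1}$ for some $i$.

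We claim that $z'\in\Lambda$ and $t(z')\le k-1$. If $u_i=-1$, then $z_i>1$, and the claim follows from the monotonicity of $t$. If $u_i=1$, then $\lambda W(z,k-1)\ge z_i-1$ by Lemma \ref{lem:chain}. Our hypothesis now gives $z_i<L$, and \eqref{sched} gives $t(z')\le k-1$.

The induction hypothesis therefore applies to $(z',k-1)$. This point is adjacent to $(z,k-1)$, so it lies in the same component, and hence in $D^u$. By \eqref{Du}, the point $(z,k)$ belongs to $D^u$, and it too lies in that component.
\end{proof}

\begin{lemma}\label{lem:sched}
For each $m\in\{0,\ldots,d\}$ there exist $A\in\N$ and $C,c>0$, depending only on $(m,d,r,\delta)$, with the following property. If $|I|=m$, $\ell\ge2$ and $s\ge0$ is an integer, then any given $I$-box of side $\ell$ has a schedule with values in $(s,s+\ell^A]$, with probability at least $1-C\e^{-c\ell}$.
\end{lemma}

\begin{proof}
If $m=0$, then we need only one birth at one site, and $A=1$ will do. Let $m\ge1$, and suppose that the lemma holds for $m-1$ with exponent $A'$. Let $\Lambda_j$ denote the $I$-box of side $j$ with the given fixed coordinates. We choose an integer $\ell_0\ge2$ below. By increasing $C$, we may suppose that $\ell$ is large compared with $\ell_0$.

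An \emph{attempt} consists of a starting time $s'$ followed by consecutive stages $j=\ell_0,\ldots,\ell-1$. Stage $j$ consists of $m$ consecutive time intervals of length $(j+1)^{A'}$, one for each $i\in I$. The attempt \emph{succeeds} if:
\begin{enumerate}
\item[(1)] $\Lambda_{\ell_0}\times\{s'\}\subset\B$;
\item[(2)] for all $j$ and $i$, the face $\{z\in\Lambda_{j+1}:z_i=j+1\}$, which is an $(I\setminus\{i\})$-box, has a schedule with values in the corresponding interval;
\item[(3)] for all $j$, we have $\lambda W<j-1$ on $\Lambda_{j+1}$ throughout stage $j$, and also at time $s'$ when $j=\ell_0$.
\end{enumerate}

A successful attempt yields a schedule for $\Lambda_\ell$. Indeed, put $t=s'$ on $\Lambda_{\ell_0}$, and give every other site its time from the last face that contains it. To check \eqref{sched}, we may suppose that $z+e_i\notin\Lambda_{\ell_0}$, so that $z+e_i$ receives its time from face $i'$ of some stage $j$. If $i'\ne i$, then $z$ receives its time from the same face, and \eqref{sched} is inherited. If $i'=i$, then $z_i=j$. In that case $t(z)$ lies in an earlier interval of stage $j$, or in stage $j-1$, or equals $s'$ with $j=\ell_0$. So \eqref{sched} follows from (3).

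By the induction hypothesis and \eqref{W}, the probability that (2) or (3) fails is at most
\[
\sum_{j\ge\ell_0}C'j^{C'}\e^{-c'j}\le\tfrac12,
\]
once $\ell_0$ is fixed large enough. Event (1) is independent of (2) and (3), which involve only faults and later births. Hence an attempt succeeds with probability at least $\vartheta=\frac12\delta^{\ell_0^m}$, uniformly in $\ell$ and $s'$.

An attempt takes at most $1+m\ell^{A'+1}$ units of time. With $A=A'+3$, we can place $\ell$ attempts in $(s,s+\ell^A]$, separated by gaps longer than $2\lambda\ell+r$. Define $W_\ell$ as we did $W$, but using only witnesses of size at most $\ell$. Replacing $W$ by $W_\ell$ throughout enlarges the success events. It also makes them independent, since $W_\ell(q)$ depends only on faults within distance $\lambda\ell$ of $q$. The replacement changes nothing if $W\le\ell$ on $\Lambda_\ell\times(s,s+\ell^A]$. So all attempts fail with probability at most $(1-\vartheta)^\ell+\ell^{m+A}2^{-\ell}$.
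\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boot}]
We may suppose that $k$ is large. Take $A$ from Lemma \ref{lem:sched} with $m=d$, and let $L=\lfloor(k/2)^{1/A}\rfloor$. After a spatial translation, every coordinate of $z$ equals $\lceil L/2\rceil$. By \eqref{W} and Lemmas \ref{lem:persist} and \ref{lem:sched}, outside an event of probability $C\e^{-cL}$, every defective point of $\{1,\ldots,L\}^d\times[k/2,2k]$ belongs to $D$.

This region contains the ball of radius $L/3$ about $(z,k)$, and a chain as in the theorem must leave that ball. Apply Lemma \ref{lem:chain} to the part of the chain before its first exit. It follows that $\lambda W(q)\ge L/3-4r$ for some $q$ within distance $r$ of $(z,k)$. By \eqref{W}, this too has probability at most $C\e^{-cL}$. Any $\alpha<1/A$ will do.
\end{proof}

\section{Coupling with freely rotating sites}

We return to \eqref{NRI}. There is no loss in assuming that $\kappa\le1$. Set
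\[
\eps=\tfrac15\left(\kappa-\tfrac12\right)\qquad\text{and}\qquad J_0=1/\eps,
\]
and suppose from now on that $J\ge J_0$.

\subsection{The graphical construction}

Label the states $(+,+)$, $(+,-)$, $(-,-)$, $(-,+)$ by $0,1,2,3$ modulo $4$. Call the spin $a_x$ \emph{content} if $a_x=b_x$, and call $b_x$ content if $b_x=-a_x$. Exactly one of the two is content. Flipping it takes state $s$ to $s-1$, and flipping the other takes $s$ to $s+1$. A content spin flips at rate $1-\pi$, and a discontent spin at rate $\pi$, where
\[
\pi=\tfrac12\left(1+\tanh(b_xh^a_x)\right)\ \text{ for }a_x,\qquad
\pi=\tfrac12\left(1+\tanh(-a_xh^b_x)\right)\ \text{ for }b_x.
\]
We always have $\pi\ge\pi_0:=\frac12(1-\tanh(nJ))$, and $\pi_0\in(0,\frac12)$.

Give each site eight independent rate-one Poisson clocks on the whole time axis: a forward and a backward clock for each state. Each ring carries two independent marks, a uniform variable $U\in[0,1]$ and a Bernoulli variable $V$ of mean $\pi_0$. A ring acts only if its clock belongs to the current state $s$ of the site. A forward ring then proposes the move to $s+1$, and a backward ring proposes the move to $s-1$. The \emph{free outcome} is to accept a forward proposal and to reject a backward one. We take the free outcome if
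\[
V=1\qquad\text{or}\qquad U\le\frac{\pi-\pi_0}{1-\pi_0},
\]
where $\pi$ refers to the spin whose flip is proposed. Otherwise we take the opposite outcome. This constructs \eqref{NRI}. Fix two initial configurations, and let $\sigma$ and $\sigma'$ be the corresponding processes, built from the same clocks and marks.

Under the \emph{free dynamics}, which always takes the free outcome, the sites rotate independently at rate one. The uniform law is stationary for it. A time interval is \emph{synchronizing} for $x$ if the free dynamics over that interval sends all four states of $x$ to the same state. This happens if the interval contains three consecutive forward rings with labels $0,1,2$. So an interval of length $\tau\in\N$ fails to be synchronizing with probability at most $\e^{-c\tau}$, for an absolute constant $c>0$.

A site $x$ is \emph{calm} at a given time if, in both processes, the sums of $a$ and of $b$ over $x+\cN$ are at most $(\frac12+4\eps)n$ in absolute value. At a calm site, Assumption \ref{as:K} gives $1-\pi\le\e^{-2\eps nJ}\le\e^{-2n}$. Therefore a calm site takes the free outcome unless $U>1-2\e^{-2n}$. Rings with such a mark are called \emph{thermal}.

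\subsection{Windows and locking}

Let $M,\tau\in\N$, to be specified in \S4, and put $T=M\tau$. \emph{Window $k$} is the interval $[(k-1)T,kT]$. We divide it into $M$ subwindows of length $\tau$.

A site is \emph{regular} in a window if it has at most $16T$ rings there, none of them is thermal, and every subwindow is synchronizing. After decreasing $c$ if necessary,
\begin{equation}\label{irreg}
\P\{x\text{ is not regular in window }k\}\le(M+1)\e^{-c\tau}+16T\e^{-2n}.
\end{equation}
We sample the marks $V$ in advance, as an array indexed by the site, the window, and the number of the ring within that window. A site is \emph{forced} in a window if the first $16T$ of these marks equal $1$. The events of being forced have probability $\pi_0^{16T}$. They are independent of each other, of the clocks, and of the marks $U$.

Let $\xi^k_x$ be the free dynamics at $x$, started at time $(k-2)T$ from a new independent uniform state. It uses only windows $k-1$ and $k$ up to time $kT$. We say that $x$ is \emph{locked} at a time $t$ of window $k$ if
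\[
\sigma_x(t)=\sigma'_x(t)=\xi^k_x(t).
\]
If $x$ is regular in window $k-1$, then $\xi^{k-1}_x=\xi^k_x$ at time $(k-1)T$, so the two meanings of locking agree at that time.

A set $P$ of at most $n$ sites is \emph{balanced} in window $k$ if both components of $\sum_{y\in P}\xi^k_y$ stay in $[-\eps n,\eps n]$ throughout that window. We will use the bound
\begin{equation}\label{unbal}
\P\Big\{\text{a component of }\sum_{y\in P}\xi^k_y\text{ leaves }[-\tfrac12\eps n,\tfrac12\eps n]\text{ in window }k\Big\}\le4(1+nT)\e^{-\eps^2n/8}.
\end{equation}
To see this, note that $(\xi^k_y)_{y\in P}$ is uniform at the start of the window, that it jumps at constant rate $|P|\le n$, and that its jump chain preserves the uniform law. Now apply Hoeffding's inequality at the start and after each jump.

\begin{lemma}\label{lem:lock}
The following hold within window $k$.
\begin{enumerate}
\item[\rm(a)] Let $P\subset x+\cN$ be balanced, with $|P|\ge(\frac12-\eps)n$. Then $x$ is calm whenever at most $\eps n$ sites of $P$ are unlocked.
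\item[\rm(b)] A regular site that is locked and calm just before a ring is locked just after it.
\item[\rm(c)] A regular site is locked at the end of any subwindow throughout which it is calm. A regular forced site is locked at the end of the window.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), each spin sum over $P$ is at most $\eps n+2\eps n$ in absolute value, and at most $(\frac12+\eps)n$ neighbors lie outside $P$. In (b) and (c), both processes take the free outcome at the site. They therefore follow the same dynamics as $\xi^k_x$, and merge with it in every synchronizing interval.
\end{proof}

Call a pair $(x,k)\in\Z^d\times\N$ \emph{discrepant} if $\sigma_x\ne\sigma'_x$ at some time in window $k$. The following is the usual starting point of disagreement percolation; compare \cite{BM}.

\begin{lemma}\label{lem:path}
Almost surely, every discrepant pair is joined to a pair in window $1$ by a path of discrepant pairs whose steps have the form $(x,k)\to(x,k-1)$, or $(x,k)\to(y,k)$ with $y\in x+\cN$.
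\end{lemma}

\begin{proof}
Follow a disagreement at $x$ backward in time. Unless it has been present since time $0$, it was created at a ring just before which the processes disagreed at some $y\in x+\cN$. Continue from $y$. This procedure terminates almost surely. Indeed, the expected number of sequences of $j$ rings at successively neighboring sites, starting at $x$ and with decreasing times in $[0,t]$, is at most $(8nt)^j/j!$.
\end{proof}

\section{Blocks, and proof of Theorem \ref{th:main}}

The link between \S2 and \S3 is the following statement.

\begin{proposition}\label{pr:blocks}
In either case of Theorem \ref{th:main}, there exist a partition $\{Q_z\}_{z\in\Z^d}$ of $\Z^d$ and parameters $M,\tau,r,p,\delta$, none depending on the initial configurations, together with random sets $\F,\B,(\eta_k)$, such that:
\begin{enumerate}
\item[\rm(a)] Condition \ref{cond} and \eqref{p} hold;
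\item[\rm(b)] if $x\in Q_z$, $y\in Q_{z'}$ and $y-x\in\cN$, then $|z-z'|\le r$;
\item[\rm(c)] almost surely, if $k>r$, $x\in Q_z$ and $(x,k)$ is discrepant, then some point within distance $r$ of $(z,k)$ is defective.
\end{enumerate}
\end{proposition}

We treat the two cases in turn, taking $\eta_0=\varnothing$ in both.

\subsection{The nearest-neighbor model}

Here $n=2d$. Let
\[
Q_z=2z+\{0,1\}^d,\qquad\tau=d,\qquad M=d+2.
\]
Write $P(x)$ for the set of the $d$ neighbors of $x$ in its own block, and let $P^u(x)=\{x+u_ie_i:1\le i\le d\}$.

A pair $(x,k)$ is \emph{exceptional} if, in window $k$, either $x$ is not regular or $P(x)$ is not balanced. It is \emph{$u$-exceptional} if it is exceptional, or if $P^u(x)$ is not balanced in window $k$. For all large $d$, the right-hand sides of \eqref{irreg} and \eqref{unbal} are at most $\e^{-c_0d}$, where $c_0>0$ depends only on $\eps$. Fix an integer $m\ge\max(2,18/c_0)$, and suppose that $d$ is so large that $4m\le\eps n$. For $k\in\N$, declare that:
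\begin{itemize}
\item $(z,k)\in\F$ if, for some $x\in Q_z$ and some orientation $u$, at least $m$ pairs within distance $2m+1$ of $(x,k)$ are $u$-exceptional;
\item $(z,k)\in\B$ if all sites of $Q_z$ are forced in window $k$;
\item $z\in\eta_k$ if every $x\in Q_z$ for which $(x,k)$ is not exceptional is locked at the end of window $k$.
\end{itemize}
Whether $(z,k)$ is a fault depends only on blocks and windows within distance $2m+3$, and not on the marks $V$. We take $r=4m+6$, which does not depend on $d$. Part (b) of the proposition is clear, and Condition \ref{cond}(b) holds with $\delta=\pi_0^{16T2^d}$.

\medskip\noindent\emph{Step 1: Faults are rare.}
Fix $u$ and $m$ distinct pairs, and assign to each pair one of the three possible reasons for being $u$-exceptional. At least $m/6$ of the pairs share both the reason and the parity of the window. If the reason is irregularity, then the corresponding events are independent. Otherwise, for each of these pairs, delete from the relevant set $P(x)$ or $P^u(x)$ the sites that it shares with the sets of the other pairs in the same window. Two distinct sites have at most two common neighbors, so we delete at most $2m\le\eps n/2$ sites. If the original set is unbalanced, then the event in \eqref{unbal} occurs for the reduced set, and the latter events are independent. A union bound gives
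\[
\P\{(z,k)\in\F\}\le4^d(2d+3)^{m(2m+1)}3^m\e^{-c_0dm/6}\le\e^{-d}
\]
for all large $d$. Since $\lambda$ depends only on $\kappa$, the choice $p=\e^{-d}$ satisfies \eqref{p} for $d\ge d_0(\kappa)$.

\medskip\noindent\emph{Step 2: Locked blocks stay locked.}
Suppose that $(z,k)\notin\F$, $|z'-z|\le1$ and $z'\in\eta_{k-1}$. Let $S$ be the set of $x\in Q_{z'}$ for which neither $(x,k-1)$ nor $(x,k)$ is exceptional. We claim that
\begin{equation}\label{memory}
\text{every site of $S$ is locked throughout window }k.
\end{equation}
These sites are locked at the start of the window. Every $x\in Q_{z'}$ is within distance $2$ of $Q_z$, so the absence of a fault implies that $|P(x)\setminus S|<m$. As long as $S$ is locked, Lemma \ref{lem:lock}(a) therefore shows that every $x\in Q_{z'}$ with $(x,k)$ not exceptional is calm. Now \eqref{memory} follows from Lemma \ref{lem:lock}(b), by induction over the finitely many rings in $S$. Lemma \ref{lem:lock}(c) then gives $z'\in\eta_k$.

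Taking $z'=z$ proves the second case of Condition \ref{cond}(c). The first case, that of a birth, follows directly from Lemma \ref{lem:lock}(c).

\medskip\noindent\emph{Step 3: Corners are filled.}
Suppose that $(z,k)\notin\F$ and that $z+u_ie_i\in\eta_{k-1}$ for all $i$. For $x\in Q_z$, let $j(x)=|P^u(x)\cap Q_z|$. Every $y\in P^u(x)$ either lies in one of the blocks $Q_{z+u_ie_i}$, or lies in $Q_z$ and has $j(y)=j(x)-1$.

We claim that if $x\in Q_z$ and $(x,k)$ is not $u$-exceptional, then $x$ is locked from the end of subwindow $j(x)+1$ to the end of the window. Use induction on $j(x)$. By \eqref{memory} and the induction hypothesis, from the start of subwindow $j(x)+1$ onward, a site $y\in P^u(x)$ can be unlocked only if $(y,k-1)$ or $(y,k)$ is $u$-exceptional. There are fewer than $m$ such sites, so the claim follows from Lemma \ref{lem:lock}.

Since $j(x)\le d$, fewer than $m$ sites of $P(x)$ are unlocked during subwindow $d+2$, for every $x\in Q_z$. A further application of Lemma \ref{lem:lock} gives $z\in\eta_k$. This completes the proof of part (a).

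\medskip\noindent\emph{Step 4: Disagreements require defects.}
Let $k>r$ and $x\in Q_z$. Suppose that $(x,k)$ is discrepant, but that no point within distance $r$ of $(z,k)$ is defective. Lemma \ref{lem:path} provides $2m$ distinct discrepant pairs $(y,j)$ within distance $2m-1$ of $(x,k)$. Statement \eqref{memory} applies to the block and window of each of them, so $(y,j)$ or $(y,j-1)$ is exceptional. This gives at least $m$ distinct exceptional pairs within distance $2m$ of $(x,k)$. Hence $(z,k)$ is a fault, which is a contradiction. Part (c) follows.\qed

\subsection{The spread-out model}

Fix $d$. Let $Q_z=Rz+\{0,\ldots,R-1\}^d$ and $\tau=R$, and put
\[
B_j(z)=\left\{x\in\Z^d:\ \|x-Rz\|\le\left(M+\frac jM\right)R\right\}\qquad\text{for }0\le j\le M.
\]
Suppose that the center of a Euclidean unit ball is within distance $1/M$ of a ball of radius at least $M$. Then the larger ball contains a fraction at least $\frac12-C_d/M$ of the volume of the unit ball. We can therefore fix $M=M(d,\eps)\ge\sqrt d$ so that, for all large $R$,
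\begin{equation}\label{half}
\left|(x+\cN)\cap B_j(z)\right|\ge\left(\tfrac12-\eps\right)n\qquad\text{for }0\le j<M\text{ and }x\in B_{j+1}(z).
\end{equation}
Note that $Q_z\subset B_0(z)\subset B_M(z')$ whenever $|z'-z|\le1$. For $k\in\N$, declare that:
\begin{itemize}
\item $(z,k)\in\F$ if, for some $z'$ with $|z'-z|\le1$, either a site of $B_M(z')$ is not regular in window $k-1$ or $k$, or one of the sets in \eqref{half}, with $z'$ in place of $z$, is not balanced in window $k$;
\item $(z,k)\in\B$ if all sites of $B_0(z)$ are forced in window $k$;
\item $z\in\eta_k$ if all sites of $B_0(z)$ are locked at the end of window $k$.
\end{itemize}
The faults have a range of dependence $r\ge d$ that can be chosen independently of $R$. By \eqref{irreg} and \eqref{unbal}, their probability is at most $CR^C\e^{-cR}$, with constants depending only on $(d,\eps)$. So Condition \ref{cond}(a) and \eqref{p} hold for $R\ge R_0(\kappa,d)$. Part (b) of the proposition is clear, and Condition \ref{cond}(b) holds with $\delta=\pi_0^{16T|B_0(0)|}$.

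Suppose that $(z,k)\notin\F$. A birth at $(z,k)$ gives $z\in\eta_k$, by Lemma \ref{lem:lock}(c). Next let $z'\in\eta_{k-1}$, where $|z'-z|\le1$. As long as $B_0(z')$ is locked, all of $B_1(z')$ is calm, by \eqref{half} and Lemma \ref{lem:lock}(a). Induction over the rings shows that $B_0(z')$ stays locked throughout window $k$. By induction on $j$, the set $B_j(z')$ is locked from the end of subwindow $j$ to the end of the window. The case $j=M$ gives $z\in\eta_k$. This proves Condition \ref{cond}(c).

Finally, if neither $(z,k-1)$ nor $(z,k)$ is defective, then we have just seen that $Q_z$ is locked throughout window $k$. Part (c) follows.\qed

\subsection{Proof of Theorem \ref{th:main}}

Let $x\in Q_z$, and let $t$ lie in window $k>r$. Suppose that $\sigma_x(t)\ne\sigma'_x(t)$. Follow the path of Lemma \ref{lem:path} until it reaches window $r+1$, and replace each site by the index of its block. By Proposition \ref{pr:blocks}(b), the resulting steps have length at most $r$. By Proposition \ref{pr:blocks}(c), each resulting point is within distance $r$ of a defective point. These defective points form a chain of the kind that appears in Theorem \ref{th:boot}.

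Since $k\ge t/T$, we conclude, after decreasing $\alpha$ and increasing $C$, that
\[
\P\{\sigma_x(t)\ne\sigma'_x(t)\}\le C\e^{-t^\alpha}\qquad\text{for all }x\in\Z^d\text{ and }t\ge0,
\]
uniformly in the two initial configurations.

The process is Feller and has a compact state space, so it has a stationary distribution $\mu$. Sample $\sigma'(0)$ from $\mu$, and sum the last bound over the sites on which $f$ depends. This gives the stated convergence, and hence the uniqueness of $\mu$.

The rates \eqref{NRI} are invariant under $(a,b)\mapsto(-a,-b)$. By uniqueness, so is $\mu$, and thus there is no static order. When $K_1=K_2$, the rates are also invariant under $(a,b)\mapsto(b,-a)$. This map permutes the four states of a site cyclically, so each has probability $\frac14$ under $\mu$.\qed

\end{document}
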